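\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Distance matrices and genericity of Urysohn space: a proof by one formula}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
ABSTRACT
\end{center}

Vershik proved that the generic Polish metric space, and the generic Polish space with a probability measure, is the Urysohn space. We give a short self-contained proof. It rests on one lemma about the function $e(y)=\max_j|d(y,x_j)-a_j|$, applied to arbitrary real vectors $a$, whether or not they satisfy the triangle inequalities. No description of the cone of distance matrices, no rational approximation of metrics and no preliminary construction of a universal space is needed.

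\begin{center} CONTENT \end{center}

1. The cone of distance matrices and the genericity theorem.

2. Admissible vectors and the discrepancy.

3. Universal matrices and Urysohn space.

4. Metric triples and random metrics.

Bibliography.

\section{The cone of distance matrices and the genericity theorem}

Let $\cR$ be the set of semi-metrics on $\mathbf N=\{1,2,\dots\}$, written as {\it distance matrices}:
$$r_{ii}=0,\qquad r_{ij}=r_{ji}\ge0,\qquad r_{ij}\le r_{ik}+r_{kj}.$$
We give $\cR$ the topology of entrywise convergence. It is a closed cone in a countable product of lines, so Baire's theorem holds in it. A matrix is {\it true} if $r_{ij}>0$ whenever $i\ne j$.

Identifying the points of $(\mathbf N,r)$ at distance zero and completing, we get a Polish (complete separable metric) space $X_r$. It comes with a dense sequence whose distance matrix is $r$. Every Polish space with a dense sequence arises in this way.

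The main theorem of Vershik's paper \cite{V1} (Theorems 1, 3 and 6 there; see also \cite{V2}) says that $X_r$ is the Urysohn space for generic $r$. It says the same of a generic random matrix and of a generic metric space with measure. We prove all of this as Theorems 1--3 below. The reconstruction theorem of Gromov and Vershik, also presented in \cite{V1}, is an earlier and independent result which we neither use nor reprove.

The awkward point in the proof is that the set of possible distances from a new point to the old ones moves with $r$. In Section 2 we write down a retraction of $\mathbf R^n$ onto this set which is continuous in $r$. The same formula extends distance vectors to further points and makes approximate solutions exact. From outside we take only Baire's theorem and the basic properties of weak convergence of measures.

\section{Admissible vectors and the discrepancy}

Let $x=(x_1,\dots,x_n)$ be points, not necessarily distinct, of a semi-metric space $(X,d)$. A vector $a\in\mathbf R^n$ is {\it admissible} for $x$ if
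\begin{equation}\label{adm}
|d(x_i,x_j)-a_j|\le a_i\qquad\text{for all } i,j.
\end{equation}
Taken over all ordered pairs, these are the usual inequalities $|a_i-a_j|\le d(x_i,x_j)\le a_i+a_j$. They say that a new point may be attached to $x_1,\dots,x_n$ at the distances $a_1,\dots,a_n$.

For an {\it arbitrary} $a\in\mathbf R^n$ define the {\it discrepancy} of a point $y\in X$ by
\begin{equation}\label{disc}
e(y)=\max_{j\le n}|d(y,x_j)-a_j|,
\end{equation}
and put $\hat a=(e(x_1),\dots,e(x_n))$.

\begin{lemma}
For all $a\in\mathbf R^n$ and $y\in X$, the vector $(\hat a,e(y))$ is admissible for $(x,y)$. If $a$ is admissible for $x$, then $\hat a=a$.
\end{lemma}

\begin{proof}
The function $e$ is nonnegative and $1$-Lipschitz. For every $u\in X$,
$$d(u,x_j)\le|d(u,x_j)-a_j|+|a_j|\le e(u)+e(x_j).$$
This proves the first claim. If $a$ is admissible, then $e(x_i)\le a_i$ by (\ref{adm}), and the term $j=i$ in (\ref{disc}) gives equality.
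\end{proof}

\begin{corollary}
{\rm(i)} The continuous map $a\mapsto\hat a$ sends $\mathbf R^n$ onto the set of admissible vectors. Hence it sends $\mathbf Q^n$ onto a dense subset of this set.

{\rm(ii)} If $a$ is admissible for $x$, then $(a,e(y))$ is admissible for $(x,y)$. By repetition, $a$ extends to an admissible vector for any longer tuple $(x,y_1,\dots,y_N)$.
\end{corollary}

The formula itself is old. The number $e(y)$ is the distance from $a$ to the image of $y$ under Fr\'echet's map $y\mapsto(d(y,x_j))_j$ into $\ell_\infty^n$. For admissible $a$ it is the lower end of the interval in the amalgamation lemma \cite[Lemma 3]{V1}. Recursive formulas of the same kind define the metric in Le\v snik's construction \cite{L}. Our simplification comes from applying it to inadmissible vectors as well, a use we have not met in proofs of genericity.

\section{Universal matrices and Urysohn space}

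\subsection{Universal distance matrices}

\begin{definition}
Let $\cM^*$ be the set of $r\in\cR$ with the following property. For every $n$, every $\eps>0$ and every vector $a$ admissible for the points $1,\dots,n$ of $(\mathbf N,r)$, there is $m$ with
$$\max_{i\le n}|r_{im}-a_i|<\eps .$$
The true matrices in $\cM^*$ are the {\it universal} matrices of \cite{V1}. They form the set $\cM$.
\end{definition}

\begin{theorem}
The sets $\cM$ and $\cM^*$ are dense $G_\delta$ in $\cR$. In particular, universal matrices exist.
\end{theorem}

\begin{proof}
For the points $1,\dots,n$ of $(\mathbf N,r)$ we have $\hat a_i(r)=\max_{j\le n}|r_{ij}-a_j|$, which is continuous in $r$. So for $n,k\in\mathbf N$ and $a\in\mathbf Q^n$ the set
$$G(a,k)=\Big\{r\in\cR:\ \max_{i\le n}|r_{im}-\hat a_i(r)|<1/k\ \text{ for some } m\Big\}$$
is open. By Corollary 1(i), $\cM^*$ is exactly the intersection of these countably many sets.

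Each $G(a,k)$ is dense. Given $r\in\cR$ and $N\ge n$, use Corollary 1(ii) to extend $\hat a(r)$ to a vector $b$ admissible for $1,\dots,N$. Keep the distances among $1,\dots,N$, and place all the points $m>N$ at one new point with distances $b_1,\dots,b_N$ to the old ones. The resulting matrix has the same $N\times N$ corner as $r$, and it lies in $G(a,k)$ with $m=N+1$.

For $i\ne j$ the open set $\{r_{ij}>0\}$ is dense too: take the maximum of $r$ and a small multiple of the discrete metric. Baire's theorem finishes the proof.
\end{proof}

\begin{remark}
Requiring $m>n$ in Definition 1 changes nothing. Apply the definition to the admissible vector $(a_i+\eps)_i$. The resulting $m$ satisfies $a_i<r_{im}<a_i+2\eps$, so $m\neq i$ for all $i\le n$.
\end{remark}

\subsection{Urysohn space}

A Polish space $X$ is a {\it Urysohn space} if every Polish space embeds isometrically in $X$, and every isometry between finite subsets of $X$ extends to an isometry of $X$ onto itself.

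\begin{theorem}
Let $(X,d)$ be a Polish space, $(y_m)$ a dense sequence in it, and $r_{ij}=d(y_i,y_j)$. The following are equivalent:

{\rm(a)} $r\in\cM^*$;

{\rm(b)} whenever $a$ is admissible for a tuple $x$ in $X$, there is $z\in X$ with $d(z,x_i)=a_i$ for all $i$;

{\rm(c)} $X$ is a Urysohn space.

\noindent Any two Urysohn spaces are isometric.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $a$ be admissible for $x$. We need a zero of the discrepancy $e$.

First, $\inf e=0$. Given $\eps>0$, take $N$ such that each $x_i$ is within $\eps$ of some $y_{j(i)}$ with $j(i)\le N$. Extend $a$ to a vector $(a,b)$ admissible for $(x,y_1,\dots,y_N)$; then $|a_i-b_{j(i)}|\le\eps$. By (a) there is $m$ with $|d(y_m,y_j)-b_j|<\eps$ for all $j\le N$. Hence $e(y_m)<3\eps$.

Now suppose $e(z)<\eps$. The previous paragraph applies to the tuple $(x,z)$ and the admissible vector $(a,e(z))$. It gives $z'$ with
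$$e(z')<\eps/2,\qquad d(z',z)<e(z)+\eps/2<2\eps .$$
Iterating, we get a Cauchy sequence, and $e$ vanishes at its limit.

(b)$\Rightarrow$(a). Approximate the point $z$ by some $y_m$.

(b)$\Rightarrow$(c). Let $f$ map a finite subset $F$ of a Polish space $Y$ isometrically into $X$, and let $y\in Y$. The distances from $y$ to $F$ are admissible for $f(F)$, so by (b) the map $f$ extends isometrically to $y$. Doing this along a dense sequence and extending by continuity embeds $Y$ in $X$.

If $Y$ also satisfies (b), extend $f$ and $f^{-1}$ alternately along dense sequences of $Y$ and $X$. This gives an isometry between dense subsets, hence an isometry of $Y$ onto $X$ extending $f$. The case $Y=X$ completes (c). The case $F=\varnothing$ shows that all spaces satisfying (b) are isometric.

(c)$\Rightarrow$(b). Attach to $x_1,\dots,x_n$ a new point at the distances $a_i$ and identify points at distance zero. Embed this finite space in $X$, and move the copies of the $x_i$ to the $x_i$ by an isometry of $X$. The image of the new point is $z$.
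\end{proof}

By Theorems 1 and 2 the Urysohn space $\cU$ exists, and {\it the matrices $r$ with $X_r$ isometric to $\cU$ form a dense $G_\delta$ set in $\cR$}.

Theorem 2 is classical in substance. The Cauchy sequence and the back-and-forth argument go back to Urysohn \cite{U}; see \cite{M} for a modern account and \cite{KS} for the criterion on dense subsets. We included them so that nothing has to be quoted. Proving genericity through countably many extension conditions is also a standard plan.

The earlier proofs carry out this plan as follows. Vershik \cite{V1} studies the polyhedra of admissible vectors and their projections, builds one universal matrix by induction, and shows that its orbit under permutations is dense. Usvyatsov \cite{Us}, working in diameter $1$, uses existentially closed models of continuous logic and $\eps$--$\delta$ extension axioms. The most direct earlier route we know is the one Doucha \cite[Section 2]{D} follows for invariant metrics on groups. It obtains density from the rational Urysohn space and a rational approximation of finite metrics, and it quotes the passage to the completion as standard.

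That route can be shortened by combining Baire's theorem with Kat\v etov's extension $\min_j(a_j+d(y,x_j))$ from \cite{K}. Even then three separate facts have to be checked:
\begin{itemize}
\item an admissible vector extends to further points;
\item countably many conditions, chosen independently of $r$, suffice to test all admissible vectors;
\item a near-solution of the equations $d(z,x_i)=a_i$ can be improved by a small move.
\end{itemize}
Here all three are read off from Lemma 1. Since $\hat a(r)$ is admissible for every $r$, the sets $G(a,k)$ carry no admissibility hypothesis and no modulus $\delta(\eps)$. They also give a countable form of the $G_\delta$ formula in \cite{V1}, whose intersection runs over an uncountable set depending on $r$.

\section{Metric triples and random metrics}

All measures are Borel probability measures. A {\it metric triple} $T=(X,\rho,\mu)$ is a Polish space with a measure. It is {\it non-degenerate} if every nonempty open set has positive measure. Its {\it matrix distribution} $D_T$ is the law of the matrix $(\rho(x_i,x_j))$, where $x_1,x_2,\dots$ are independent with law $\mu$.

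\medskip\noindent{\bf Notation.} Let $\cV$ be the space of measures on $\cR$ with the weak topology, and put
$$\cP=\{\nu\in\cV:\nu(\cM)=1\},\qquad \cP^*=\{\nu\in\cV:\nu(\cM^*)=1\}.$$
Let $\cD\subset\cV$ be the subspace of matrix distributions. Let $\cQ\subset\cD$ consist of the distributions of non-degenerate triples on $\cU$. Let $\cQ_0\subset\cQ$ consist of those for which the measure also has no atoms.

\begin{theorem}
{\rm1.} The sets $\cP$ and $\cP^*$ are dense $G_\delta$ in $\cV$.

{\rm2.} We have $\cQ_0=\cP\cap\cD$ and $\cQ=\cP^*\cap\cD$, and both sets are dense $G_\delta$ in $\cD$.
\end{theorem}

\begin{proof}
1. Write $\cM=\bigcap_k G_k$ with $G_k$ open. Then $\nu\in\cP$ if and only if $\nu(G_k)>1-1/l$ for all $k,l$. These conditions are open, because the measure of an open set is lower semicontinuous in $\nu$ \cite[Theorem 2.1]{B}. The same argument applies to $\cP^*\supset\cP$.

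For density, fix a compatible metric on $\cR$ and a dense sequence of universal matrices. Send each matrix to the first term of the sequence within $\eps$ of it. The image of $\nu$ under this map lies in $\cP$ and tends to $\nu$ as $\eps\to0$.

2. Replacing $X$ by the support of $\mu$ does not change $D_T$, so let $T$ be non-degenerate. Almost every sample $(x_i)$ then visits each member of a countable base of $X$, and so is dense. By Theorem 2, $D_T(\cM^*)=1$ if and only if $X$ is a Urysohn space. The sampled matrix is almost surely true if and only if $\mu$ has no atoms. This proves both identities, and part 1 shows that the sets are $G_\delta$ in $\cD$.

It remains to show that $\cQ_0$ is dense. Take a dense sequence $(u_k)$ in $\cU$ and an isometric copy of $[0,1]$ through each $u_k$. Let $\lambda$ be the sum of the Lebesgue measures on these segments with weights $2^{-k}$. It is non-degenerate and has no atoms.

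Given any $T=(X,\rho,\mu)$ and $0<t<1$, embed $X\times[0,t]$, with the maximum metric, in $\cU$. Let $\mu_t$ be the image of the product of $\mu$ and the uniform measure on $[0,t]$. Let $T_t$ be the space $\cU$ with the measure $(1-t)\mu_t+t\lambda$. Then $D_{T_t}\in\cQ_0$.

To sample from $T_t$, take independent points $(x_i,s_i)$ with law $\mu_t$, and replace each, independently with probability $t$, by an independent point with law $\lambda$. With probability at least $1-2t$, the $(i,j)$ entry of the resulting matrix is within $t$ of $\rho(x_i,x_j)$. So the difference of the two matrices tends to zero entrywise in probability, and $D_{T_t}\to D_T$ as $t\to0$.
\end{proof}

Part 1 follows \cite{V1}. For part 2, that paper intersects $\cP$ with $\cD$, which gives the $G_\delta$ property but not density. The mixture above supplies the density. Viewing all triples as measures on $\cU$ is a familiar device, developed systematically in \cite{CPS}. The space $\cD$ is itself Polish \cite[Theorem 1]{GPW}; we did not use this, but it gives the word ``generic'' its usual force.

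\begin{remark}
If $d$ and $a$ take values in $[0,1]$, then so does $e$. The same proofs therefore give Theorems 1--3 for the Urysohn space of diameter $1$, with all matrices and vectors restricted to entries in $[0,1]$.
\end{remark}

\noindent{\bf Example.} Formula (\ref{disc}) also produces universal matrices explicitly. Let $a^2,a^3,\dots$ be rational vectors such that $a^m$ has length $n_m<m$ and every finite rational vector occurs infinitely often. Define the column $m$ from the earlier ones by $r_{im}=r_{mi}=b_i+1/m$, where
$$b_i=\max_{j\le n_m}|r_{ij}-a^m_j|\quad(i\le n_m),\qquad b_i=\max_{j<i}|r_{ij}-b_j|\quad(n_m<i<m).$$
By Corollary 1 the vector $b$ is admissible, and adding a positive constant keeps it so. Thus $r$ is a true distance matrix. It lies in every $G(a,k)$, so it is universal.

Now draw the $a^m$ independently from a law giving positive mass to every finite rational vector, cutting $a^m$ to $m-1$ coordinates when it is too long. Almost surely every vector occurs infinitely often, so the law of $r$ belongs to $\cP$. Like the random construction at the end of \cite{V1}, this is a metric analogue of the Erd\H os--R\'enyi random graph.

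\end{document}
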